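\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{A Local--Global Principle for Whittaker Coefficients\\ on Covers of Odd Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which local Whittaker functionals occur in the Whittaker coefficients of Borel Eisenstein series on the $n$-fold cover of $SO_{2r+1}$: all of them do. This holds at every value of the parameters, for all residues and derivatives, and at every finite set of finite places, including those dividing $n$. Thus the Hecke relations are the only local linear relations among the coefficients, and genericity at one finite place implies global genericity. For $n\geq 2r+1$ every such automorphic form is determined by its Whittaker coefficients. For $n\geq 2r+3$ the Whittaker functional is never a finite sum of Euler products. We prove the same principle for generic cusp forms, at places where they are regular unramified principal series.
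\end{abstract}

\section{Introduction}\label{intro}

The Whittaker coefficient of a Borel Eisenstein series on a split reductive group is an Euler product. One can therefore decide place by place whether the series, or one of its residues, is generic. On a metaplectic cover the local Whittaker functionals are not unique, and the coefficient is a multiple Dirichlet series built from Gauss sums. This series was computed by Brubaker, Bump and Friedberg \cite{BBF} in type A, and by Friedberg and Zhang \cite{FZ} for covers of $SO_{2r+1}$. Its arithmetic interest lies outside its region of convergence. For example, its residues are the coefficients of the higher theta functions. In that range the Dirichlet series gives no direct information, even on whether the coefficients are zero.

Local representation theory does give information there. Let $\Pi=\Pi_v\otimes\Pi^v$ be a space of automorphic forms and let $W$ be its global Whittaker functional. Each vector $\varphi^v\in\Pi^v$ gives a local Whittaker functional $x\mapsto W(x\otimes\varphi^v)$ on $\Pi_v$. Every linear relation satisfied by all local functionals is therefore inherited by the global coefficients. These are the periodicity and Hecke relations of Kazhdan and Patterson \cite{KP}. They leave a number of coefficients undetermined at each prime; see \cite{BH} for an account in rank one. The question we consider is whether all of this local freedom is used. Do the global coefficients span the local Whittaker functionals, or do they satisfy further relations? The extreme case of a further relation is that they all vanish.

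For covers of $GL_r$ one has the Fourier expansion along the mirabolic subgroup. The genericity of theta representations is treated in \cite{KP}, and that of other Eisenstein series and residues by Friedberg and Ginzburg \cite{FG}. For odd orthogonal groups, the theta representations of double covers were studied in \cite{BFG,Kap}. For general groups and degrees there are local results. Gao \cite{Gao} bounded the number of Whittaker functionals of an unramified theta representation, and Gao and Tsai \cite{GT} predicted its wavefront set. On a cover of high degree all irreducible representations with an Iwahori-fixed vector are generic \cite{GGK,Kar}. For the global coefficients these results give only upper bounds.

In this paper we show that on covers of $SO_{2r+1}$ the upper bounds are attained. Let $\Pi$ be an irreducible space of automorphic forms obtained from Borel Eisenstein series, as values, residues or derivatives. We prove that for every finite set $\Sigma$ of finite places, the global coefficients span \emph{all} Whittaker functionals on $\Pi_\Sigma$ (Theorem~\ref{main} and Corollary~\ref{principle}). There is no condition on the rank, the degree of the cover, the parameters or the ramification. For a theta representation, the coefficients at a good prime thus have exactly
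$$\binom{\lfloor (n-1)/2\rfloor}{r}$$
degrees of freedom, and these are independent at different primes. We also find when the local components of a theta representation are generic at the places dividing $2n$, where the unramified theory does not apply. A second result (Theorem~\ref{cusp}) establishes the principle for every globally generic automorphic representation, cuspidal or not, at places where it is a regular unramified principal series.

The proof uses neither the Dirichlet series nor any estimate. We follow the \emph{vanishing} of Fourier coefficients on the part of the group away from $\Sigma$. By weak approximation, this property survives the addition of a root subgroup to the domain of integration. It also survives the removal of a root subgroup, after an averaging at $\Sigma$, provided that nearby characters are rationally conjugate. In type B these two moves lead from the standard unipotent subgroup with a generic character to the opposite one with the trivial character. The averagings accumulate to the local Jacquet integral, applied to the constant term. This integral detects every local Whittaker functional.

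Several ingredients are known. The moves are a form of the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}; see also \cite{GGS}. The subgroups we pass through are those that occur in the unfolding and the functional equation of the integral for $SO_{2r+1}\times GL_1$ \cite{Gi}. The local part rests on the work of Rodier \cite{Ro} and of Casselman and Shalika \cite{CS}. For cusp forms we also use the rank one matrix of \cite{KP}, regarded as an $R$-matrix as in \cite{BBB}.

The method has limits. It shows that the undetermined coefficients are independent, but does not evaluate them. It relies on a feature of the root system of type B, and we do not obtain the principle in types C and D or for exceptional groups. For cusp forms, global genericity is a hypothesis, and we do not treat ramified or singular places.

Section~\ref{groups} fixes the notation, and Section~\ref{eis} states the main theorem. The inductive step is established in Section~\ref{step}, and the theorem is proved in Section~\ref{proof}. Section~\ref{theta} treats theta representations and covers of high degree. Section~\ref{cuspidal} treats cusp forms.

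\section{Metaplectic Groups}\label{groups}

Fix $n,r\geq1$ and a number field $F$ containing the $4n$-th roots of unity. Let $G=SO_{2r+1}$ be the split group, acting on a space with the usual basis $v_1,\dots,v_r,v_0,v_{-r},\dots,v_{-1}$. Let $B=TU$ be the standard Borel subgroup. The set $\Phi^+$ of positive roots consists of the $e_i\pm e_j$ with $i<j$ and the $e_i$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<r$ and $\alpha_r=e_r$. We write $x_\beta$ for the parametrization of the root subgroup $U_\beta$, and $t_i$ for the cocharacter dual to $e_i$.

For $1\leq k\leq r$, let $N_k$ be the abelian group generated by the root subgroups of $e_k$ and of $e_k\pm e_j$, $j>k$. Let $w_k\in G(F)$ interchange $v_k$ and $v_{-k}$ and multiply the other basis vectors by $-1$. Then $w_k$ represents the reflection in $e_k$ and centralizes $N_l$ for $l>k$. The product $w_0=w_r\cdots w_1$ represents the long element.

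As in \cite{FZ}, the $n$-fold cover $\tG_\A$ of $G(\A)$ is the restriction of the $2n$-fold cover of $SL_{2r+1}(\A)$. A tilde denotes a preimage in the cover, and all functions and representations are genuine. The cover splits over $G(F)$. It splits uniquely over the local and adelic points of each unipotent subgroup, compatibly with conjugation and with the splitting over $G(F)$ \cite[Appendix I]{MW}. We use these splittings without comment.

Throughout, $\Sigma$ is a nonempty finite set of finite places and $F_\Sigma=\prod_{v\in\Sigma}F_v$. A subscript $\Sigma$ denotes $F_\Sigma$-points, and a superscript denotes adelic points away from $\Sigma$. The groups $\tG_\Sigma$ and $\tG^\Sigma$ commute. An element $\gamma\in G(F)$ factors as $\gamma_\Sigma\gamma^\Sigma$, uniquely up to roots of unity.

Fix a nontrivial character $\psi$ of $F\backslash\A$. If $u_i$ is the $\alpha_i$-coordinate of $u\in U(\A)$, put $\psi_U(u)=\psi(u_1+\dots+u_r)$. A finite place $v$ is \emph{good} if $v\nmid 2n$ and $\psi_v$ has conductor $\mathfrak o_v$.

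Let $\pi$ be a smooth representation of $\tG_\Sigma$. We write $[x]$ for the image of $x\in\pi$ in the twisted Jacquet module $\pi_{U,\psi}$, and $\Wh(\pi)$ for the dual of this module. Thus $\Wh(\pi)$ is the space of Whittaker functionals. Since $G$ is adjoint, its dimension does not depend on the choice of a generic character. For a compact subgroup $C\subset U_\Sigma$ put
$$E_Cx=\int_C\overline{\psi_U(u)}\,u x\,du,\qquad \operatorname{vol}(C)=1.$$
Then $[E_Cx]=[x]$. Moreover $[x]=0$ if and only if $E_{U_0}x=0$ for all sufficiently large compact open subgroups $U_0\subset U_\Sigma$.

\section{Eisenstein Series}\label{eis}

Let $\cC$ be the space of continuous functions on $G(F)\backslash\tG_\A$ that are fixed on the right by an open subgroup of $\tG_\Sigma$. The group acts on $\cC$ by right translation. For $\varphi\in\cC$ set
$$W_\varphi(g)=\int_{U(F)\backslash U(\A)}\varphi(ug)\overline{\psi_U(u)}\,du,\qquad
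\varphi_B(g)=\int_{U(F)\backslash U(\A)}\varphi(ug)\,du,$$
and $W(\varphi)=W_\varphi(1)$. The coefficient of $\varphi$ with respect to $\psi(\sum m_iu_i)$, $m_i\in F^\times$, is $W_\varphi(t)$, where $t\in T(F)$ satisfies $\alpha_i(t)=m_i$. So $W_\varphi$ contains all the coefficients studied in \cite{FZ}.

Automorphic forms will be smooth, and not necessarily $K$-finite at infinity. A form is \emph{concentrated on $B$} if its cuspidal components along all other standard parabolic subgroups, including $G$, vanish. Borel Eisenstein series have this property, as do all their residues and derivatives. A form concentrated on $B$ with $\varphi_B=0$ is zero. For these facts on covering groups see \cite[I.3.7 and II.1.7]{MW}.

Our main result is the following.

\begin{theorem}\label{main}
Let $\varphi\in\cC$, and suppose that $W_\varphi(g)=0$ for all $g\in\tG^\Sigma$. Then for every sufficiently large compact open subgroup $U_0\subset U_\Sigma$, the constant term $(E_{U_0}\varphi)_B$ vanishes identically. If $\varphi$ is an automorphic form concentrated on $B$, then $E_{U_0}\varphi=0$.
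\end{theorem}

An irreducible space $\Pi$ of automorphic forms factors as $\Pi_\Sigma\otimes\Pi^\Sigma$. Define
$$\Lambda_\Sigma(\Pi)=\operatorname{span}\left\{x\mapsto W(x\otimes\varphi^\Sigma)\ \middle|\ \varphi^\Sigma\in\Pi^\Sigma\right\}\subset\Wh(\Pi_\Sigma).$$
If $W$ is a sum of $N$ factorizable functionals, then $\dim\Lambda_\Sigma(\Pi)\leq N$ for every $\Sigma$.

\begin{corollary}\label{principle}
Let $\Pi$ be an irreducible space of automorphic forms concentrated on $B$. Then for every $\Sigma$,
$$\Lambda_\Sigma(\Pi)=\Wh(\Pi_\Sigma)=\bigotimes_{v\in\Sigma}\Wh(\Pi_v).$$
In particular the following are equivalent: $W\neq0$ on $\Pi$; $\Pi_v$ is generic for one finite place $v$; $\Pi_v$ is generic for all finite places $v$.
\end{corollary}

\begin{proof}
Suppose that $\Lambda_\Sigma(\Pi)$ annihilates $x\in\Pi_\Sigma$, and take $\varphi^\Sigma\neq0$. Theorem~\ref{main} applies to $x\otimes\varphi^\Sigma$. It gives $E_{U_0}x=0$, so $[x]=0$. Each $\Pi_v$ is a constituent of a principal series, so its twisted Jacquet module is finite dimensional. The equality follows. For the last assertion take $\Sigma=\{v\}$, and note that $\Lambda_\Sigma(\Pi)\neq0$ exactly when $W\neq0$.
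\end{proof}

Suppose for instance that $\Pi_v$ has a spherical vector $x^\circ$. As $\varphi^v$ varies, the functions $t\mapsto W(tx^\circ\otimes\varphi^v)$ on $\tT_v$ then span all spherical Whittaker functions of $\Pi_v$. A linear relation among the coefficients at powers of a prime that holds for all $\varphi^v$ is therefore one of the local relations.

\section{An Inductive Step for the Whittaker Coefficients}\label{step}

Let $R$ be a unipotent $F$-subgroup of $G$ and let $\chi$ be a character of $R(\A)$ trivial on $R(F)$. Put
$$\varphi^{R,\chi}(g)=\int_{R(F)\backslash R(\A)}\varphi(ug)\overline{\chi(u)}\,du,\qquad
\cN(R,\chi)=\{\varphi\in\cC\mid\varphi^{R,\chi}=0\text{ on }\tG^\Sigma\}.$$
For $1\leq k\leq r$ and $a\in F$ define a character of $U(\A)$ by
$$\psi_{k,a}(u)=\psi(au_k+u_{k+1}+\dots+u_r).$$
Thus $\psi_{1,1}=\psi_U$, $\psi_{k,0}=\psi_{k+1,1}$ for $k<r$, and $\psi_{r,0}=1$. In this section we prove the following statement.

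\begin{proposition}\label{inductive}
Let $\varphi\in\cN(U,\psi_{k,1})$. There are arbitrarily large compact open subgroups $\fn\subset N_{k,\Sigma}$ such that
$$w_{k,\Sigma}\,E_\fn\varphi\in\cN(U,\psi_{k,a})\qquad\text{for all }a\in F.$$
They may be chosen to depend only on an open subgroup of $\tG_\Sigma$ fixing $\varphi$.
\end{proposition}

We begin with three properties of the spaces $\cN(R,\chi)$. For $\gamma\in G(F)$ let ${}^\gamma\chi(u)=\chi(\gamma^{-1}u\gamma)$.

\begin{lemma}\label{conj}
For $\gamma\in G(F)$ we have $\gamma_\Sigma\,\cN(R,\chi)=\cN(\gamma R\gamma^{-1},{}^\gamma\chi)$.
\end{lemma}

\begin{proof}
Automorphy gives $\varphi^{\gamma R\gamma^{-1},{}^\gamma\chi}(\gamma h)=\varphi^{R,\chi}(h)$. Take $h=(\gamma^\Sigma)^{-1}g$ with $g\in\tG^\Sigma$, so that $\gamma h=g\gamma_\Sigma$.
\end{proof}

In the next two lemmas $R'=R\rtimes U_\beta$ is a unipotent group, and $\chi'$ is a character of $R'(\A)$, trivial on $R'(F)$, that extends $\chi$. All such extensions are of the form
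$$\chi'_a(u\,x_\beta(x))=\chi'(u\,x_\beta(x))\,\psi(ax),\qquad a\in F.$$
For fixed $g$, the function
\begin{equation}\label{fourier}
x\longmapsto\varphi^{R,\chi}(x_\beta(x)g)\,\overline{\chi'(x_\beta(x))}
\end{equation}
is continuous on $F\backslash\A$. Its Fourier coefficients are the numbers $\varphi^{R',\chi'_a}(g)$.

\begin{lemma}\label{add}
We have $\cN(R,\chi)\subset\cN(R',\chi'_a)$ for every $a\in F$.
\end{lemma}

\begin{proof}
If $\varphi\in\cN(R,\chi)$ and $g\in\tG^\Sigma$, then \eqref{fourier} vanishes on $\A^\Sigma$. The image of $\A^\Sigma$ is dense in $F\backslash\A$, because $F$ is dense in $F_\Sigma$. So \eqref{fourier} is zero.
\end{proof}

\begin{lemma}\label{remove}
Suppose that for each $a\in F$ sufficiently close to $0$ in $F_\Sigma$ there is an element $\gamma_a\in G(F)$ that normalizes $R'$ and carries $\chi'$ to $\chi'_a$. Suppose also that $\gamma_a\to1$ in $G_\Sigma$ as $a\to0$ in $F_\Sigma$. If $\varphi\in\cN(R',\chi')$, then
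$$\varphi_C=\int_C\overline{\chi'(x_\beta(x))}\,x_\beta(x)\varphi\,dx$$
belongs to $\cN(R,\chi)$ for all sufficiently large compact open subgroups $C\subset F_\Sigma$. How large $C$ must be depends only on an open subgroup fixing $\varphi$.
\end{lemma}

\begin{proof}
Let $g\in\tG^\Sigma$. Since $g$ commutes with $x_\beta(C)$,
$$\varphi_C^{R',\chi'_a}(g)=\varphi^{R',\chi'_a}(g)\int_C\psi(ax)\,dx.$$
The integral is zero unless $a$ lies in the annihilator of $C$ in $F_\Sigma$. If $C$ is large, this annihilator is so small that for each such $a$ some lift of $\gamma_a$ to $\tG_\Sigma$ fixes $\varphi$. Then $\varphi\in\cN(R',\chi'_a)$ by Lemma~\ref{conj}. Thus the function \eqref{fourier} formed with $\varphi_C$ has no nonzero Fourier coefficient. Its value at $0$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inductive}]
Put $m=2(r-k)+1$, and list the roots of $N_k$ as
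$$(\beta_1,\dots,\beta_m)=(e_k-e_{k+1},\dots,e_k-e_r,\ e_k,\ e_k+e_r,\dots,e_k+e_{k+1}).$$
The feature of type B that we need is that each difference $\delta_j=\beta_{j+1}-\beta_j$ is a simple root:
$$(\delta_1,\dots,\delta_{m-1})=(\alpha_{k+1},\dots,\alpha_r,\ \alpha_r,\dots,\alpha_{k+1}).$$
Define $\Phi_0=\Phi^+$ and $\Phi_j=(\Phi_{j-1}\smallsetminus\{\beta_j\})\cup\{-\beta_j\}$. These are positive systems. Indeed, start from the ordering $e_1>\dots>e_r>0$ and move $e_k$ to the right one position at a time. When it is last, change its sign, and then move $-e_k$ back to the $k$-th position. This description shows that $\Phi_m=w_k\Phi^+$, that $\beta_j$ is simple in $\Phi_{j-1}$, and that $-\beta_j$ is simple in $\Phi_j$. It also shows that for $1\leq j<m$, each $\alpha_i$ with $i>k$ is simple in $\Phi_j$, with the single exception of $\delta_j=(-\beta_j)+\beta_{j+1}$.

Let $U^{(j)}$ be the unipotent group with roots $\Phi_j$, and let $R_j=U^{(j-1)}\cap U^{(j)}$. For $1\leq j<m$, let $Z_j$ be the normal subgroup of $U^{(j)}$ whose roots are the non-simple roots of $\Phi_j$ other than $\delta_j$. Then $U^{(j)}/Z_j$ is the product of a vector group and a Heisenberg group with roots $-\beta_j$, $\beta_{j+1}$, $\delta_j$. The subgroup $R_j$ omits the root $-\beta_j$, and $R_{j+1}$ omits $\beta_{j+1}$. Hence $R_j/Z_j$ and $R_{j+1}/Z_j$ are vector groups.

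Each $R_j(\A)$ therefore has a character $\chi$ which sends $x_{\alpha_i}(x)$ to $\psi(x)$ for $i>k$ and is trivial on the other root subgroups. (If $m=1$, it is the trivial character.) We claim that
\begin{equation}\label{claim}
\varphi_j=E_{x_{\beta_j}(C_j)}\cdots E_{x_{\beta_1}(C_1)}\varphi\in\cN(R_j,\chi)\qquad(1\leq j\leq m),
\end{equation}
provided that the compact open subgroups $C_1,C_2,\dots$ of $F_\Sigma$ are chosen, in turn, sufficiently large.

For $j=1$ we have $U=R_1\rtimes U_{\alpha_k}$. The element $t_k(1+a)^{-1}$ carries $\psi_{k,1}$ to $\psi_{k,1+a}$. So Lemma~\ref{remove} gives \eqref{claim}.

Assume \eqref{claim} for some $j<m$. We have $R_j=(R_j\cap R_{j+1})\rtimes U_{\beta_{j+1}}$. The element $x_{-\beta_j}(a)$ normalizes $R_j$. On $R_j/Z_j$ it acts by adding $ca$ times the $\beta_{j+1}$-coordinate to the $\delta_j$-coordinate, where $c\neq0$ is a structure constant. Since $\chi(x_{\delta_j}(x))=\psi(x)$, the hypothesis of Lemma~\ref{remove} holds with $\gamma_a=x_{-\beta_j}(-a/c)$. Both $\chi$ and $\psi_U$ are trivial on $U_{\beta_{j+1}}$, so we obtain $\varphi_{j+1}\in\cN(R_j\cap R_{j+1},\chi)$. Now $R_{j+1}=(R_j\cap R_{j+1})\rtimes U_{-\beta_j}$, and Lemma~\ref{add} gives \eqref{claim} for $j+1$.

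Since $N_k$ is abelian, $\varphi_m=E_\fn\varphi$ with $\fn=\prod_jx_{\beta_j}(C_j)$. Finally,
$$w_kUw_k^{-1}=U^{(m)}=R_m\rtimes U_{-\beta_m}.$$
The character ${}^{w_k}\psi_{k,a}$ extends $\chi$, because $w_k\alpha_k=-\beta_m$ and $w_k$ centralizes $U_{\alpha_i}$ for $i>k$. The Proposition follows from Lemmas~\ref{add} and \ref{conj}.
\end{proof}

\section{Evaluation of the Constant Term}\label{proof}

We now prove Theorem~\ref{main}. In this section and in Section~\ref{cuspidal}, $w_k$ and $w_0$ denote fixed lifts to $\tG_\Sigma$. The following lemma is Rodier's argument \cite{Ro,CS}; for covers see also \cite{Ba}.

\begin{lemma}\label{rodier}
Let $f$ be a function on $\tG_\A$ that is left invariant under $U_\Sigma$ and right invariant under an open subgroup of $\tG_\Sigma$. For all sufficiently large $U_0$, the function $E_{U_0}f$ vanishes outside $\tG^\Sigma\widetilde B_\Sigma w_0U_0$.
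\end{lemma}

\begin{proof}
Let $I$ be the space of such functions. The support of each one has compact open image in $B_\Sigma\backslash G_\Sigma$. Filter $I$ by the Bruhat cells of this variety, and let $I^0$ be the part supported on the open cell. The graded piece attached to $y=(y_v)_{v\in\Sigma}$ embeds in a representation of $U_\Sigma$ compactly induced from a trivial representation of $U_\Sigma\cap y^{-1}U_\Sigma y$. Unless every $y_v$ is the long element, this subgroup contains a simple root subgroup at some place, so $\psi_U$ is nontrivial on it. The twisted Jacquet module of the piece is then zero. By exactness $f=f^0+f'$, with $f^0\in I^0$ and $[f']=0$. Take $U_0$ so large that $E_{U_0}f'=0$ and that $f^0$ vanishes outside $\tG^\Sigma\widetilde B_\Sigma w_0U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $U_0$ as in Lemma~\ref{rodier} for the function $\varphi_B$. Put $\varphi'=E_{U_0}\varphi$ and $f=\varphi'_B$. Then $\varphi'\in\cN(U,\psi_U)$, and
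\begin{equation}\label{support}
f(gw_0u)=\begin{cases}\psi_U(u)f(gw_0)&\text{if }u\in U_0,\\ 0&\text{if }u\in U_\Sigma\smallsetminus U_0,\end{cases}
\qquad g\in\tG^\Sigma.
\end{equation}
Apply Proposition~\ref{inductive} with $a=0$ for $k=1,\dots,r$ in succession. This gives compact open subgroups $\fn_k\subset N_{k,\Sigma}$ such that
$$w_rE_{\fn_r}\cdots w_1E_{\fn_1}\varphi'\in\cN(U,1).$$
Since $w_k$ commutes with $N_{l,\Sigma}$ for $l>k$, this says that
$$\int_{\fn_r}\cdots\int_{\fn_1}f(gw_0n_r\cdots n_1)\,\overline{\psi_U(n_r\cdots n_1)}\,dn_1\cdots dn_r=0\qquad(g\in\tG^\Sigma).$$
By \eqref{support}, the left side is a positive multiple of $f(gw_0)$. Hence $f(gw_0)=0$ for all $g\in\tG^\Sigma$.

The function $f$ is left invariant under $T(F)$. So $f(g\gamma_\Sigma w_0)=0$ for all $\gamma\in T(F)$ and $g\in\tG^\Sigma$. As $T(F)$ is dense in $T_\Sigma$, the function $f$ vanishes on $\tG^\Sigma\tT_\Sigma w_0$. It therefore vanishes on $\tG^\Sigma\widetilde B_\Sigma w_0U_0$, and so everywhere. If $\varphi$ is concentrated on $B$, then so is $\varphi'$, and $\varphi'=0$.
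\end{proof}

\section{Theta Representations and Covers of High Degree}\label{theta}

By a \emph{theta representation} we mean an irreducible space $\Theta$ of multi-residues of Borel Eisenstein series at an exceptional character. At a good place where this character is unramified, $\Theta_v$ is the local theta representation of \cite{Gao}. Set
$$d=\binom{\lfloor(n-1)/2\rfloor}{r}.$$
Thus $d\geq1$ exactly when $n\geq2r+1$, and $d\geq2$ exactly when $n\geq2r+3$.

\begin{corollary}\label{high}
\begin{enumerate}
\item If $\Sigma$ consists of good places at which $\Theta$ is unramified, then $\dim\Lambda_\Sigma(\Theta)=d^{|\Sigma|}$. The representation $\Theta$ is globally generic if and only if $n\geq2r+1$. The same criterion holds for $\Theta_v$ at every finite place, including the places dividing $2n$.
\item If $n\geq2r+1$, then $\varphi\mapsto W_\varphi$ is injective on the space of all automorphic forms concentrated on $B$.
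\item If $n\geq2r+3$, then on no irreducible space of automorphic forms concentrated on $B$ is $W$ a finite sum of factorizable functionals.
\end{enumerate}
\end{corollary}

\begin{proof}
Our cover is the Brylinski--Deligne cover of degree $2n$ attached to the form $Q(y)=\sum y_i^2$ on $Y=\Z^r$. The lattice defining the center of $\tT_v$ is $nY$. It contains the lattice $Y'$ spanned by the $n_\alpha\alpha^\vee$, where $n_\alpha=n$ for long roots and $n_\alpha=n/\gcd(n,2)$ for short roots. The half-sum $\rho=(r,\dots,1)$ of the positive coroots lies in $Y$.

A class $z\in Y/nY$ has trivial stabilizer in the Weyl group exactly when $2z_i\not\equiv0$ and $z_i\not\equiv\pm z_j$ modulo $n$, for all $i$ and all $j\neq i$. So $Y/nY$ has $d$ free orbits. If one of these congruences holds, the corresponding reflection fixes $z$ already modulo $Y'$. Hence an orbit in $Y$ is free modulo $nY$ if and only if it is free modulo $Y'$.

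We use two local results at a good place. Gao \cite[Theorem 1.1]{Gao} considers the Weyl group action shifted by $\rho$. He shows that $\dim\Wh(\Theta_v)$, for unramified $\Theta_v$, lies between two numbers: the number of free orbits in $Y/nY$, and the number of orbits in $Y/nY$ that are images of free orbits in $Y/Y'$. Both numbers equal $d$. Karasiewicz \cite{Kar} shows that an irreducible representation with an Iwahori-fixed vector has Whittaker dimension at least the number of free orbits in $Y/nY$, which is again $d$.

Part 1 now follows from Corollary~\ref{principle}. So does Part 3, since $\dim\Lambda_\Sigma(\Pi)\geq d^{|\Sigma|}$ whenever $\Sigma$ consists of good places where $\Pi$ is unramified.

For Part 2, let $\varphi\neq0$ be concentrated on $B$, and choose a good place $v$ at which $\varphi$ is spherical. The representation $\pi$ of $\tG_v$ generated by $\varphi$ has an irreducible spherical quotient. Hence $\pi_{U,\psi}\neq0$. If $W_\varphi$ were identically zero, Theorem~\ref{main} with $\Sigma=\{v\}$ would apply to every vector of $\pi$ and would give $\pi_{U,\psi}=0$.
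\end{proof}

\section{The Cuspidal Case}\label{cuspidal}

For a cusp form, Theorem~\ref{main} says nothing. However, so far we have used Proposition~\ref{inductive} only with $a=0$. The values $a\neq0$ show that the annihilator of $\Lambda_\Sigma(\Pi)$ is stable under a family of local operators, and we exploit this here.

Let $v$ be good. The preimages of the different factors of a standard Levi subgroup of $G_v$ commute, by the block compatibility of the cocycle \cite{BLS}. In particular $\tT_v$ is generated by the commuting groups $H_i=\widetilde{t_i(F_v^\times)}$. The commutator on $H_i$ is the $n$-th power Hilbert symbol or its inverse, so the irreducible representations of $H_i$ have dimension $n$. A character $\chi$ of the center of $\tT_v$ thus determines an irreducible representation $\sigma_1\otimes\dots\otimes\sigma_r$ of $\tT_v$, and a principal series $I(\chi)$. We call $\chi$ \emph{regular} if its stabilizer in the Weyl group is trivial.

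\begin{theorem}\label{cusp}
Let $\Pi$ be an irreducible space of automorphic forms on which $W\neq0$. Suppose that each $v\in\Sigma$ is good, and that $\Pi_v\cong I(\chi_v)$ with $\chi_v$ unramified and regular. Then $\Lambda_\Sigma(\Pi)=\Wh(\Pi_\Sigma)$, a space of dimension $n^{r|\Sigma|}$.
\end{theorem}

Write $\pi=\Pi_\Sigma$ and $\cW=\pi_{U,\psi}$. Let $K\subset\cW$ be the annihilator of $\Lambda_\Sigma(\Pi)$. Since $K\neq\cW$, it is enough to show that $K$ is stable under $\End(\cW)$.

By regularity and the geometric lemma \cite{BZ}, the Jacquet module of $\Pi_v$ is the direct sum of the representations of $\tT_v$ attached to the Weyl conjugates $\chi_v'$ of $\chi_v$. So $\Pi_v$ embeds in each $I(\chi'_v)$. The cokernel has zero Jacquet module, and hence is zero. Thus each choice of conjugates $(\chi'_v)_{v\in\Sigma}$ gives a model of $\pi$. In each model, the Jacquet integral
$$f\longmapsto\int_{U_\Sigma}f(w_0u)\,\overline{\psi_U(u)}\,du,$$
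on sections supported on the open cell, identifies $\cW$ with $\bigotimes_{v\in\Sigma}(\sigma_{1,v}\otimes\dots\otimes\sigma_{r,v})$; see \cite{Ro,Ba} or the proof of Lemma~\ref{rodier}. We call $\sigma=\bigotimes_v\sigma_{1,v}$ the \emph{first factor} of the model.

\begin{lemma}\label{first}
In each of these models, $K$ is stable under all endomorphisms of the first factor.
\end{lemma}

\begin{proof}
Let $P=MN$ be the parabolic subgroup with $N=N_1$ and $M=GL_1\times SO_{2r-1}$. We work over $F_\Sigma$ and omit the subscript. Let $H$ be the preimage of $GL_1$, let $U'=U\cap M$, and put $w=w_1$. We have $\pi=\Ind_{\widetilde P}^{\tG}(\sigma\otimes\pi')$. Let $\pi^0$ be the space of sections supported on $\widetilde PwN$. The Jacquet integral may be taken in stages. Its first stage identifies $\cW$ with $\sigma\otimes\pi'_{U',\psi}$, by
\begin{equation}\label{jacquet}
[f]=\int_N[f(wu)]\,\overline{\psi_U(u)}\,du,\qquad f\in\pi^0.
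\end{equation}

At each place the Jacquet module $\pi_N$ has a filtration with $2r$ pieces. On these the center $Z(H)$ acts, up to a modulus character, by restrictions of Weyl conjugates of $\chi_v$, one for each of the vectors $\pm e_i$. These $2r$ characters are distinct. Indeed, if two agreed, the reflection interchanging the two vectors would fix $\chi_v$. Hence the bottom piece $\tau=\pi^0_N$ is a direct summand of $\pi_N$, and some element $q$ of the group algebra of $Z(H)$ acts as the projection onto it. Let $\varepsilon:\pi\to\tau$ be the resulting map.

By Frobenius reciprocity, $\varepsilon$ gives a nonzero map from $\pi$ to the unnormalized induction of $\tau$. That induction is the model attached to the conjugate by $w$, so the map is an isomorphism. In this second model $\varepsilon$ is evaluation at the identity, and the analogue of \eqref{jacquet} is an isomorphism $J:\cW\to\tau_{U',\psi}$. Also, $f\mapsto\int_Nf(wu)\,du$ defines a $U'$-equivariant isomorphism $\tau\to\sigma\otimes\pi'$. Composing these, we get a linear automorphism
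$$\xi:\ \cW\ \xrightarrow{\ J\ }\ \tau_{U',\psi}\ \longrightarrow\ \sigma\otimes\pi'_{U',\psi}=\cW .$$

Let $\kappa\in K$. Represent it by a vector $f^*$ that is supported on $\widetilde PwN$ in the second model. Every form $f^*\otimes\varphi^\Sigma$ lies in $\cN(U,\psi_U)$. Apply Proposition~\ref{inductive} with $k=1$, with $\fn$ independent of $\varphi^\Sigma$ and so large that $f^*$ is supported on $\widetilde Pw\fn$. Put $x=wE_\fn f^*$. By Lemma~\ref{conj}, $[t_1(a)x]\in K$ for all $a\in F^\times$. By density,
\begin{equation}\label{torus}
[tx]\in K\qquad\text{for all }t\in H.
\end{equation}
Evaluating $x$ at the identity in the second model shows that $[\varepsilon(x)]$ is a nonzero multiple of $J(\kappa)$.

Now return to the first model. Write $qx=f+y$, where $f\in\pi^0$ has image $\varepsilon(x)$ in $\tau$, and $y$ is a finite sum of vectors $uy'-y'$ with $u\in N$. Let $t\in H$ lie over $t_1(a)$, with $a$ small at every place of $\Sigma$. Conjugation by $t$ contracts $N$. So $[ty]=0$, and $\psi_U(tut^{-1})=1$ whenever $f(wu)\neq0$. By \eqref{jacquet} and a change of variables,
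$$[tqx]=[tf]=c\,(\sigma(wtw^{-1})\otimes1)\int_N[f(wu)]\,du=c'\,(\sigma(wtw^{-1})\otimes1)\,\xi(\kappa),$$
with $c,c'\neq0$. This vector lies in $K$ by \eqref{torus}. Every element of $H$ is a central element times a small one, so the operators $\sigma(wtw^{-1})$ span $\End(\sigma)$. Hence $\End(\sigma)\,\xi(K)\subset K$. In particular $\xi(K)\subset K$, so $\xi(K)=K$, and the Lemma follows.
\end{proof}

To pass from the first factor to the others we use the following fact.

\begin{lemma}\label{rmatrix}
Let $V_1$ and $V_2$ be vector spaces, each with a basis $(b_i)_{i\in\Z/n}$. Let $\cR:V_1\otimes V_2\to V_2\otimes V_1$ be an isomorphism such that
$$\cR(b_i\otimes b_i)=c_{ii}\,b_i\otimes b_i,\qquad \cR(b_i\otimes b_l)=c_{il}\,b_i\otimes b_l+d_{il}\,b_l\otimes b_i\quad(i\neq l),$$
with all $d_{il}\neq0$. Let $E$ be finite dimensional, and let $L\subset V_2\otimes E$ and $L'\subset V_1\otimes E$ be subspaces with $(\cR\otimes1)(V_1\otimes L)=V_2\otimes L'$. Then $L=V_2\otimes X$ for a subspace $X\subset E$.
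\end{lemma}

\begin{proof}
We may assume that $n\geq2$. Let $X_l\subset E$ be the set of components $x_l$ of the vectors $x=\sum_lb_l\otimes x_l$ in $L$. For $l\neq i$, the coefficient of $b_l$ in the first factor of $(\cR\otimes1)(b_i\otimes x)$ is $d_{il}\,b_i\otimes x_l$. So $b_i\otimes X_l\subset L'$. We obtain
$$L\subset\bigoplus_i b_i\otimes X_i,\qquad L'\supset\bigoplus_i b_i\otimes X_{i+1}.$$
Since $\dim L=\dim L'$, both inclusions are equalities. Now apply $\cR\otimes1$ to $b_i\otimes b_i\otimes X_i$. As $c_{ii}\neq0$, we find $X_i\subset X_{i+1}$ for every $i\in\Z/n$. So all the $X_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
Fix $v\in\Sigma$, and fix the models at the other places. Let $\chi$ be a Weyl conjugate of $\chi_v$, let $1\leq j<r$, and let $s_j$ be the reflection in $\alpha_j$. The standard intertwining operator $I(\chi)\to I(s_j\chi)$ is holomorphic by regularity. It is nonzero, and so is an isomorphism. It is induced from the Levi subgroup with factor $GL_2$ in positions $j,j+1$. The map it induces on $\cW$ is therefore given by an isomorphism
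$$\cR:\sigma_j\otimes\sigma_{j+1}\to\sigma_{j+1}\otimes\sigma_j$$
tensored with the identity on the other factors.

Its matrix is known (\cite[Lemma I.3.3]{KP}; in the generality needed here, \cite{Mc} and \cite[Section 3]{Gao}). In the basis of $T(\mathfrak o_v)$-eigenvectors, indexed by $y\in Y/nY$, it connects $y$ only to $y$ and to $s_j(y-\rho)+\rho$. When these two classes differ, the second entry is a nonzero multiple of a Gauss sum. The eigenvectors are pure tensors. If we label them by $y-\rho$, then $\cR$ has the form required in Lemma~\ref{rmatrix}.

We show by induction on $j$ that for every conjugate $\chi$, the subspace $K$ has the form $\sigma_1\otimes\dots\otimes\sigma_j\otimes L$. The case $j=1$ follows from Lemma~\ref{first}. Assume the statement for some $j<r$, and apply it to both $\chi$ and $s_j\chi$. This gives subspaces $L$ and $L'$ with $(\cR\otimes1)(\sigma_j\otimes L)=\sigma_{j+1}\otimes L'$. By Lemma~\ref{rmatrix}, $L=\sigma_{j+1}\otimes X$, which is the statement for $j+1$.

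For $j=r$ we conclude that $K$ is stable under all endomorphisms of $(\Pi_v)_{U,\psi}$. This holds for each $v\in\Sigma$. So $K$ is stable under $\End(\cW)$, and $K=0$.
\end{proof}

\end{document}
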